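# A fundamental theorem for Ree–Tits unitals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haot, Struyve and Van Maldeghem determined the automorphism groups of the circle and sphere geometries of a Ree group over an arbitrary field. They left open the corresponding question for the Ree–Tits unital. We answer it, and prove more: every embedding of an infinite Ree–Tits unital into another Ree–Tits unital is a field embedding followed by an element of the Ree group. The fields need not be perfect.

## 1. Introduction

A *Tits field* is a field $K$ of characteristic 3 with an endomorphism $\theta$ such that $x^{\theta^2}=x^3$. Embeddings, subfields and extensions of Tits fields are required to respect $\theta$.

The Ree group $G(K)$ acts doubly transitively on $X(K)=K^3\cup\{\infty\}$. The *Ree–Tits unital* $\mathcal R(K)$ is the linear space on $X(K)$ whose blocks are the fixed sets of the involutions of $G(K)$ that fix at least two points ([L], [VM, §7.7]).

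### Previous results

Haot, Struyve and Van Maldeghem [HSV] defined two further families of subsets of $X(K)$, called circles and spheres. They proved that each family has full automorphism group
$$\Gamma(K)=G(K)\rtimes \operatorname{Aut}(K,\theta),$$
the centralizer of the polarity in the collineation group of the Ree hexagon. They also showed that the spheres determine the unital [HSV, §10]. Their introduction records that the corresponding theorem "is not yet proved for the unitals".

For finite $K$, the equality $\operatorname{Aut}\mathcal R(K)=\Gamma(K)$ is a known consequence of the classification of finite simple groups; see [K] and [BD]. To my knowledge the infinite case has remained open. Subfields give subunitals, and embeddings of finite Ree unitals into projective planes over fields were classified by Nagy [N]. I know of no earlier classification of embeddings between Ree–Tits unitals.

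### New results

An *embedding* $\mathcal R(K)\to\mathcal R(K')$ is an injective map on points under which three points are collinear if and only if their images are. It is *standard* if it has the form $p\mapsto\iota(p)^g$, where $\iota:K\to K'$ is an embedding of Tits fields, applied coordinatewise, and $g\in G(K')$.

**Theorem A.** *There is an absolute constant $q_0$ with the following property. If $K,K'$ are Tits fields and $|K|>q_0$, in particular if $K$ is infinite, then every embedding $\mathcal R(K)\to\mathcal R(K')$ is standard.*

**Theorem B.** *For every infinite Tits field $K$ we have $\operatorname{Aut}\mathcal R(K)=\Gamma(K)$. Moreover, $\mathcal R(K)\cong\mathcal R(K')$ if and only if $K\cong K'$ as Tits fields.*

Together with the known finite case, this determines the automorphism group of every Ree–Tits unital. The proofs below do not use the classification of finite simple groups. I do not compute $q_0$, and I make no claim about embeddings of the finitely many unitals with $|K|\le q_0$.

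The main step is to recover the spheres from the unital. Two distinct blocks through a point $p$ are *tangent* if they lie in a common sphere with gnarl $p$; a definition in coordinates is given in §2. A *transversal* of a set of blocks through $p$ is a block that meets all of them and does not contain $p$.

Call a pair $L_1,L_2$ of distinct blocks through $p$ *$m$-rich* if there are more than $m$ ordered pairs $(L_3,L_4)$ such that $L_1,\dots,L_4$ are distinct blocks through $p$ with more than $m$ transversals.

**Theorem C.**

1. *If $|K|>m+3$, every tangent pair in $\mathcal R(K)$ is $m$-rich.*
2. *There is an integer $M$ such that, over every Tits field, every $M$-rich pair is tangent.*

Part 1 is an explicit construction. For part 2 we pass to an ultraproduct and study a moving transversal by means of derivations that vanish on the image of $\theta$. The use of configurations of blocks to find the automorphisms of a unital goes back to O'Nan [O] in the Hermitian case. Configurations in the smallest Ree unital were studied by Brouwer [Br].

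## 2. Coordinates

We write $x^{m+n\theta}=x^m(x^\theta)^n$. The identities
$$(2+\theta)(2-\theta)=1,\qquad(\theta+1)(\theta-1)=2$$
hold for exponents on $K^*$. The fixed field of $\theta$ is $\mathbb F_3$.

Let $U=K^3$ with the multiplication of [HSV, §3]:
$$(a,b,c)(x,y,z)=(a+x,\ b+y+ax^\theta,\ c+z+ay-bx-ax^{\theta+1}).$$
The group $U$ acts on $X(K)$ by right multiplication, fixing $\infty$. We write $0$ for $(0,0,0)$. Let $H$ consist of the maps
$$h_\lambda:(a,b,c)\mapsto(\lambda a,\lambda^{1+\theta}b,\lambda^{2+\theta}c),\qquad\lambda\in K^*,$$
which also fix $\infty$. Put
$$\begin{aligned}
u&=a^2b-ac+b^\theta-a^{\theta+3},\\
v&=a^\theta b^\theta-c^\theta+ab^2+bc-a^{2\theta+3},\\
N&=av+bu+c^2.
\end{aligned}$$

We use the following theorem of Tits [T]; see [DW, Theorem 1.1]. (The arXiv version of [DW] prints the two factors of the product in $U$ in the opposite order.)

> The function $N$ vanishes only at $0$. The map $\omega$ that interchanges $0$ and $\infty$ and sends every other point $(a,b,c)$ to $(-v/N,-u/N,-c/N)$ is an involution, and it inverts $H$. The group $G=G(K)=\langle U,H,\omega\rangle$ is doubly transitive, with $G_\infty=B:=HU$ and $G_{\infty,0}=H$.

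The only involution in $H$ is $h_{-1}$. Thus the blocks are the $G$-images of its fixed set $\{\infty\}\cup\{(0,b,0):b\in K\}$, and any two points lie on exactly one block.

An embedding of Tits fields intertwines the generators of $G(K)$ with generators of $G(K')$. By double transitivity, standard maps are therefore embeddings. They remain standard when composed with elements of $G(K)$ or $G(K')$.

The blocks through $\infty$ are
$$L_{a,d}=\{\infty\}\cup\{(a,b,d-ab):b\in K\},\qquad a,d\in K.$$
On $L_{a,d}$ we have
$$u=b^\theta-a^2b-ad-a^{\theta+3},\qquad v=-a^\theta b^\theta+db-d^\theta-a^{2\theta+3}.\tag{1}$$
The group $B$ acts faithfully on these blocks, by the maps
$$(a,d)\mapsto(\lambda a+\xi,\ \lambda^{2+\theta}d+\xi^\theta\lambda^2a^2+\eta a+\zeta),\qquad\lambda\in K^*,\ \xi,\eta,\zeta\in K.\tag{2}$$

Distinct blocks $L_{a,d}$ and $L_{a',d'}$ are *tangent* if $a=a'$. This relation is $B$-invariant, and we transport it to all points by $G$. By (2), $B$ is transitive on ordered tangent pairs through $\infty$. It is *sharply* transitive on ordered non-tangent pairs of distinct blocks through $\infty$.

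For $p\in L$, let $\Sigma(p,L)$ be the union of $L$ and all blocks tangent to $L$ at $p$. Then $\Sigma(\infty,L_{a,d})=\{\infty\}\cup(\{a\}\times K\times K)$, so these sets are the spheres of [HSV].

Finally, the formula for $\omega$ shows that the involution $\omega h_\ell$ (first $\omega$, then $h_\ell$) fixes every point $(a,b,c)$ satisfying
$$u=\ell b,\qquad v=\ell^{1+\theta}a,\qquad N=-\ell^{2+\theta}.\tag{3}$$

## 3. Tangent pairs are rich

Put $n(D)=D^2-D^\theta$.

**Lemma 1.** *Suppose $n=n(D)\notin\{0,1\}$. Put $m=n^{2-\theta}$ and $\ell=m-1\ne0$. Then $\omega h_\ell$ fixes a point of $L_{1,D+m}$.*

*Proof.* Let $w=D^{\theta-1}$. Then $D^\theta=Dw$ and $w^\theta=D^2/w$. Also $n=D(D-w)$ and $n^\theta=D^2(w^2-D)$. Hence
$$m=\frac{(D-w)^2}{w^2-D},\qquad m^{1+\theta}=\frac nm=\frac{D(w^2-D)}{D-w}.$$
Put $b=w(D-1)/(D-w)$. Then
$$b^\theta=\frac{D(Dw-1)}{w^2-D},\qquad b-1=\frac{D(w-1)}{D-w}.$$
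Substitution gives
$$b^\theta-mb=D+m+1,\qquad bD=D^\theta+D+m^{1+\theta},\qquad m\big((b-1)^2-D\big)=D^2-D.$$
Let $d=D+m$. At the point $(1,b,d-b)$, these identities and (1) give in turn
$$\begin{aligned}
u-\ell b&=b^\theta-mb-d-1=0,\\
v&=bD-D-D^\theta-m-m^\theta+1=\ell^{1+\theta},\\
N+\ell^{2+\theta}&=m\ell^{1+\theta}+mb^2+bd+d^2=m\big((b-1)^2-D\big)+D-D^2=0.
\end{aligned}$$
Thus (3) holds. ∎

**Lemma 2.** *For $y\in K\setminus\mathbb F_3$, the blocks $L_{0,0},L_{0,1},L_{0,y}$ have a transversal. Every such transversal meets a fourth block of the form $L_{0,y'}$.*

*Proof.* Put
$$r=\left(\frac{1-y^{\theta-1}}{1-y}\right)^{2+\theta}\neq0.$$
Then $r-r^{\theta-1}=yr-(yr)^{\theta-1}$. Call this element $D$. For $e\ne0$ we have
$$n(D+e)-n(D)=e(e-e^{\theta-1}-D).$$
So $n$ takes the same value at the three distinct elements $D$, $D+r$, $D+yr$.

The equation $n(E)=0$ has only the solutions $0$ and $1$. If $n(E)=1$, then applying $\theta$ to $E^\theta=E^2-1$ gives $E^2(E+1)^2=0$. Hence the common value is neither $0$ nor $1$.

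By Lemma 1, a single involution $\omega h_\ell$ fixes a point on each of $L_{1,d}$, $L_{1,d+r}$, $L_{1,d+yr}$, where $d=D+m$. Its fixed set is a block missing $\infty$. By (2), an element of $B$ carries these three blocks to $L_{0,0},L_{0,1},L_{0,y}$. This proves the first assertion.

Now let $C$ be a transversal. After a translation by some $(0,b,0)$ we may assume $0\in C$. Then $C^\omega$ is a block $L_{a,d}$ missing $0$. The points of $C\setminus\{0\}$ with first coordinate zero correspond to the zeros of $v$ on $L_{a,d}\setminus\{\infty\}$, and there are at least two of them. By (1), $v$ is an $\mathbb F_3$-affine function of $b$ on this block, so it has a third zero. ∎

*Proof of Theorem C(1).* We may take the pair to be $L_{0,0},L_{0,1}$. Each $y\notin\mathbb F_3$ gives four blocks $L_{0,0},L_{0,1},L_{0,y},L_{0,y'}$ with a transversal $C$. The group $\{(0,b,0):b\in K\}$ stabilizes these four blocks and is regular on $L_{0,0}\setminus\{\infty\}$. The images of $C$ under this group are $|K|$ distinct transversals. ∎

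## 4. Derivations and normal forms

For a Tits field $F$, let $\mathcal D(F)$ be the $F$-space of derivations of $F$ that vanish on $F^\theta$. In the next lemma, $F^{(3)}$ denotes the subfield of cubes.

**Lemma 3.** *Let $F$ be a Tits field.*

1. *For $\ell\in F^*$, one of $\pm\ell$ is a square in some finite Tits extension of $F$.*
2. *If $F$ is finitely generated, then $\operatorname{trdeg}(F/\mathbb F_3)=2\dim\mathcal D(F)$.*
3. *If $F$ is finitely generated and is not algebraic over a Tits subfield $k$, then some nonzero element of $\mathcal D(F)$ vanishes on $k$.*

*Proof.* (1) Suppose that neither of $\pm\ell$ is a square. Then $\ell^\theta$ is not a square, since $\ell^{\theta^2}=\ell^3$.

If $\ell^{\theta-1}$ is not a square, adjoin square roots $\lambda$ of $\ell$ and $\mu$ of $\ell^\theta$. On this biquadratic extension put $\lambda^\theta=\mu$ and $\mu^\theta=\lambda^3$.

If $\ell^{\theta-1}=m^2$, then $\ell=\pm m^{\theta+1}$. Replacing $\ell$ by $-\ell$ if necessary, assume the sign is $+$. Adjoin a square root $\lambda$ of $\ell$ and put $\lambda^\theta=m\lambda$. In both cases $\theta^2$ is the cubing map.

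(2) The map $\theta$ carries the pair $F\supseteq F^\theta$ isomorphically onto $F^\theta\supseteq F^{(3)}$. So
$$[F:F^\theta]^2=[F:F^{(3)}]=3^{\operatorname{trdeg}F}.$$
Since $F^{(3)}\subseteq F^\theta$, we also have $[F:F^\theta]=3^{\dim\mathcal D(F)}$.

(3) Otherwise $F=kF^\theta$, and hence $F=kF^{(3)}$. Then the finitely generated extension $F/k$ has no nonzero derivation, so it is algebraic. ∎

A Tits field $F$ contains no square root $i$ of $-1$, because $i^\theta=\pm i$ would give $i^{\theta^2}=i\neq i^3$. We extend $\theta$ to $F(i)$ by $i^\theta=i$. Then $w^{\theta^2}=\bar w^3$ for $w\in F(i)$, where the bar is conjugation over $F$. Derivations of $F$ extend uniquely to $F(i)$.

For $\varepsilon=\pm1$, define a constant $j$ and two linear forms $s,t$ on $F^2$, with coefficients in $\mathbb F_9$, by their values at $(z,1)$:

| $\varepsilon$ | $j$ | $s$ | $t$ |
|---|---|---|---|
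| $1$ | $1$ | $1$ | $z+1$ |
| $-1$ | $-i$ | $z-1+i$ | $-(1+i)(z-1-i)$ |

In both cases $s$ and $t$ are independent. Put
$$S=s^\theta,\quad T=\varepsilon t^\theta,\quad x=t-s,\quad y=t+s,\quad w_1=T-S,\quad w_2=T+S,$$
$$f=Tx-Sy=tw_1-sw_2.$$

**Lemma 4.** *The fixed set $C_\varepsilon$ of $\omega h_{-\varepsilon}$ is a block. The function $f$ has no zero on $F^2\setminus\{0\}$, and the formula*
$$(ja,\ b,\ jc)=\frac1f\,(Tx+Sy,\ Sx+Ty,\ Sx-Ty)\tag{4}$$
*defines a bijection $P:\mathbb P^1(F)\to C_\varepsilon$. After a finite Tits extension, any given block missing $\infty$ is mapped to $C_1$ or $C_{-1}$ by an element of $B$.*

*Proof.* Write $Z=z^\theta$. Apply $\omega$ to the point $(0,z,1)$ of $L_{0,1}$ and multiply on the right by $(1,1,-1)$. The result is
$$\frac{(zZ-z-1,\ \ zZ-z-Z-1,\ \ -zZ+Z+1)}{zZ+1}.$$
Apply $\omega$ to the point $(1,z,1-z)$ of $L_{1,1}$ and multiply on the right by $(-1,1,0)$. The result is
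$$\frac{(-zZ-z-Z,\ \ zZ-z-1,\ \ 1-z-Z)}{zZ-Z-1}.$$
The denominators are nonzero values of $N$. These expressions are (4) for $\varepsilon=1$ and $\varepsilon=-1$, with $f=zZ+1$ and $f=(i-1)(zZ-Z-1)$ respectively. In the second case, use $x=(1-i)(z+i)$ and $y=-i(z-i)$.

So (4) parametrizes a block in each case. The parameters $z=\infty$ and $z=-1$ give the points $(1,1,-1)$, $(-1,1,1)$ in the first case, and $(-1,1,0)$, $(1,1,0)$ in the second. These points satisfy (3) with $\ell=-\varepsilon$. Hence the block is $C_\varepsilon$.

If a block misses $\infty$, its involution is conjugate under $U$ to one that interchanges $\infty$ and $0$, that is, to some $\omega h_\ell$. Since $h_\lambda^{-1}\omega h_\ell h_\lambda=\omega h_{\ell\lambda^2}$, Lemma 3(1) finishes the proof. ∎

We need two properties of this parametrization. First, there is a constant $\kappa\ne0$ such that, wherever $st\ne0$,
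$$(w_1/s)^\theta=\kappa\,x^3/S,\qquad(w_2/t)^\theta=\kappa\,y^3/T.\tag{5}$$
For $\varepsilon=1$ this holds with $\kappa=1$. For $\varepsilon=-1$ we have $\bar s=(1-i)t$ and $\bar t=-(1-i)s$. Hence $S^\theta=(1+i)t^3$ and $T^\theta=(1+i)s^3$, and (5) holds with $\kappa=-(1+i)$.

Second, let $\partial\in\mathcal D(F)$ and put
$$q_\partial=s\,\partial t-t\,\partial s=x\,\partial y-y\,\partial x.$$
Since $\partial$ kills $S$ and $T$, differentiating (4) gives
$$\partial(ja,\ b,\ jc)=\frac{q_\partial}{f^2}\,(-ST,\ S^2+T^2,\ S^2-T^2).\tag{6}$$
In characteristic 3,
$$(S^2-T^2)(Tx-Sy)+(S^2+T^2)(Tx+Sy)+ST(Sx+Ty)=0.$$
Therefore $\partial c+a\,\partial b-b\,\partial a=0$ at every point of $C_\varepsilon$. With $d=c+ab$, this says
$$\partial d=-b\,\partial a.\tag{7}$$

## 5. Rich pairs are tangent

We begin with a summation rule. Let $W$ be a 2-dimensional $\mathbb F_3$-space with basis $\mathbf z_1,\mathbf z_2$. The additive functions from $W$ to a field of characteristic 3 form a 2-dimensional space over that field, with determinant
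$$[\lambda,\mu]=\lambda(\mathbf z_1)\mu(\mathbf z_2)-\lambda(\mathbf z_2)\mu(\mathbf z_1).$$
For an even function $\phi$ on $W\setminus\{0\}$, put
$$\langle\phi\rangle=\phi(\mathbf z_1)+\phi(\mathbf z_2)+\phi(\mathbf z_1+\mathbf z_2)+\phi(\mathbf z_1-\mathbf z_2).$$

**Lemma 5.** *Let $\lambda,\mu,\sigma$ be additive functions on $W$, with $\sigma$ injective. Then*
$$\langle1\rangle=1,\qquad\langle\lambda\mu\rangle=0,\qquad\langle\lambda\mu/\sigma^2\rangle=\langle\lambda/\sigma\rangle\langle\mu/\sigma\rangle.$$
*Moreover, $\langle\lambda/\sigma\rangle=0$ if and only if $\lambda$ is a scalar multiple of $\sigma^3$.*

*Proof.* The first two formulas are immediate in characteristic 3. Since $\sigma$ is injective, $[\sigma,\sigma^3]\ne0$. Write $\lambda=\alpha\sigma+\beta\sigma^3$ and $\mu=\alpha'\sigma+\beta'\sigma^3$. The second formula gives $\langle\sigma^2\rangle=\langle\sigma\cdot\sigma^3\rangle=0$. Hence $\langle\lambda/\sigma\rangle=\alpha$ and $\langle\lambda\mu/\sigma^2\rangle=\alpha\alpha'$. ∎

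The next proposition is the heart of the proof.

**Proposition 6.** *Let $F$ be generated, as a Tits field, by the affine coordinates of four distinct points $z_1,\dots,z_4\in\mathbb P^1(F)$. Write $P(z_n)=(a_n,b_n,c_n)\in C_\varepsilon$ and $d_n=c_n+a_nb_n$. Suppose there are $g\in B(F)$ and $0\ne\partial\in\mathcal D(F)$ such that*
$$L_{a_n,d_n}=(L_{a'_n,d'_n})^g,\qquad\partial a_n'=\partial d_n'=0\qquad(n=1,\dots,4).$$
*Then $\operatorname{trdeg}(F/\mathbb F_3)\le2$.*

*Proof.* Let $\mathcal D=\mathcal D(F)\otimes_FF(i)$, regarded as a space of derivations of $F(i)$. Choose representative vectors in $F^2$ for the $z_n$. If $\delta\in\mathcal D$ and $q_\delta$ vanishes at all four vectors, then $\delta$ kills the generators of $F$, so $\delta=0$. By Lemma 3(2), it is enough to show that every $q_\delta$ is a scalar multiple of $q:=q_\partial$ on these four vectors.

**Step 1: two relations.** Write $g$ as in (2), and put $\nu=\partial\lambda/\lambda$ and $\mu_0=\partial\xi-\nu\xi$. Differentiating (2) gives
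$$\partial a_n=\mu_0+\nu a_n,\qquad\partial d_n=-\nu d_n+A(a_n),$$
where $A$ is a polynomial of degree at most one that does not depend on $n$. By (7),
$$\nu c_n-\mu_0b_n=A(a_n).$$
Put $e_2=-j\mu_0-\nu$ and $e_3=j\mu_0-\nu$. Substitute (4) and (6) in the formula for $\partial a_n$ and in the last equation. We obtain scalars $e_1,e_4$ such that, at all four points,
$$STq=f\,(e_2Tx+e_3Sy),\tag{8}$$
$$T(e_1x+e_2y)=S(e_3x+e_4y).\tag{9}$$
These equations do not depend on the choice of representatives.

Some $z_n$ has nonzero derivative and is therefore transcendental over $\mathbb F_3$. At that point $STq\ne0$. Hence $(e_2,e_3)\neq(0,0)$.

**Step 2: the four points form a subline over $\mathbb F_3$.** The four values of $(x:y)$ are distinct, and so are the four values of $(S:T)$. Suppose the nonzero matrix $e=\begin{pmatrix}e_1&e_2\\e_3&e_4\end{pmatrix}$ were singular. Then the bilinear form in (9) would be a product of a linear form in $x,y$ and a linear form in $S,T$, and it would vanish at no more than two of the points. So $e$ is invertible, and it maps $(x:y)$ to $(S:T)$ at all four points.

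The cross-ratio $\chi\in F\setminus\{0,1\}$ of the $z_n$ thus satisfies $\chi^\theta=\chi$, so $\chi=-1$. We may therefore choose the representatives to be $\mathbf z_1$, $\mathbf z_2$, $\mathbf z_1\pm\mathbf z_2$.

From now on we regard all functions as functions on $W=\mathbb F_3\mathbf z_1+\mathbb F_3\mathbf z_2$, and apply derivations to their values. The functions $s,t,x,y,S,T$ are additive, and so are their cubes and their derivatives. Each of $(s,t)$, $(x,y)$, $(S,T)$ is a basis of the additive functions.

The matrix expressing $(S,T)$ in terms of $(x,y)$ induces the same projectivity as $e$. Multiplying $\partial$ and $e$ by a common nonzero scalar of $F(i)$ preserves (8). So we may assume
$$S=e_1x+e_2y,\qquad T=e_3x+e_4y.\tag{10}$$

If $S$ vanished at one of the four points, then $f=Tx\ne0$ there. Equation (8) would give $e_2=0$, and (10) would then give $e_1=0$. This is impossible. The same argument applies to $T$. Thus $S,T,s,t$ are injective on $W$.

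**Step 3: a condition satisfied by every derivation.** By (10), $e_2T=e_4S-(\det e)x$ and $e_3S=e_1T-(\det e)y$. So (8) becomes
$$q=e_4x^2+(e_3-e_2)xy-e_1y^2-(\det e)\left(\frac{x^3}S-\frac{y^3}T\right).\tag{11}$$
Both $q$ and the quadratic terms in (11) are sums of products of two additive functions. Lemma 5 therefore gives $\langle x^3/S\rangle=\langle y^3/T\rangle$.

This common value is nonzero. Otherwise Lemma 5 would give $[x,S]=[y,T]=0$, that is, $e_2=e_3=0$. By (5) and the injectivity of $\theta$,
$$\rho:=\langle w_1/s\rangle=\langle w_2/t\rangle\neq0.$$

Let $\delta\in\mathcal D$ be arbitrary. It kills $w_1$ and $w_2$. Differentiating the two expressions for $\rho$ and using Lemma 5, we get $\delta\rho=-\rho\langle\delta s/s\rangle=-\rho\langle\delta t/t\rangle$. Hence
$$k_\delta:=\langle\delta s/s\rangle=\langle\delta t/t\rangle.\tag{12}$$
Write $\Lambda(\phi)=\langle\phi/(st)\rangle$. We have shown that
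$$\Lambda(f)=0,\qquad\Lambda(q_\delta)=0\quad\text{for all }\delta\in\mathcal D.\tag{13}$$

**Step 4: differentiating once more.** Write $w_1=\alpha_1s+\alpha_2t$ and $w_2=\beta_1s+\beta_2t$. Then
$$f=-\beta_1s^2+(\alpha_1-\beta_2)st+\alpha_2t^2.$$
From (10),
$$\beta_1=e_2+e_4-e_1-e_3,\qquad\alpha_2=e_3+e_4-e_1-e_2,\qquad\alpha_1+\beta_2=-(e_1+e_4).$$
So the quadratic part of (11) equals $\beta_1s^2-(\alpha_1+\beta_2)st+\alpha_2t^2$. Put $\Delta=[s,t]=[x,y]$ and $Q=\Delta q$. Then
$$Q=[w_2,t]s^2-\big([w_1,t]+[s,w_2]\big)st+[s,w_1]t^2-[S,T]\left(\frac{x^3}S-\frac{y^3}T\right).$$

Every $\delta\in\mathcal D$ kills the last term, as well as $w_1$ and $w_2$. Write $\delta s=m_1s+m_2t$ and $\delta t=m_3s+m_4t$, so that
$$q_\delta=m_3s^2+(m_4-m_1)st-m_2t^2.$$
The product rule gives
$$\begin{aligned}
\delta Q/\Delta&=(m_4-m_1)\big(\beta_1s^2+(\alpha_1-\beta_2)st-\alpha_2t^2\big)-(\alpha_1-\beta_2)(m_3s^2-m_2t^2)\\
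&=-(m_4-m_1)f-(\alpha_1-\beta_2)q_\delta.
\end{aligned}$$
By (13), both $\Lambda(Q)$ and $\Lambda(\delta Q)$ vanish. Applying $\delta$ to $\Lambda(Q)=0$ therefore yields
$$\left\langle\Big(\frac{\partial t}t-\frac{\partial s}s\Big)\Big(\frac{\delta s}s+\frac{\delta t}t\Big)\right\rangle=0.$$
By Lemma 5 and (12), $\langle\partial t\,\delta t/t^2\rangle=k_\partial k_\delta=\langle\partial s\,\delta s/s^2\rangle$. These two terms cancel, leaving
$$\Lambda(\partial t\,\delta s-\partial s\,\delta t)=0.\tag{14}$$

**Step 5: conclusion.** Put
$$r=\langle t/s\rangle,\qquad r'=\langle s/t\rangle,\qquad\hat s=t-rs,\qquad\hat t=s-r't.$$
By Lemma 5, $\hat s$ and $\hat t$ are nonzero multiples of $s^3$ and $t^3$ respectively. They are therefore independent, which means $rr'\ne1$. Also
$$\Lambda(st)=1,\qquad\Lambda(t\hat s)=\Lambda(s\hat t)=0,\qquad\Lambda(\hat s\hat t)=1-rr'.$$
By (12) and Lemma 5, for each $\delta\in\mathcal D$ there are scalars $n_\delta,n'_\delta$ with
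$$\delta s=k_\delta s+n_\delta\hat s,\qquad\delta t=k_\delta t+n'_\delta\hat t.$$
Thus $q_\delta=n'_\delta s\hat t-n_\delta t\hat s$, and (14) reads
$$(1-rr')(n'_\partial n_\delta-n_\partial n'_\delta)=0.$$
Since $q\ne0$, the pair $(n_\partial,n'_\partial)$ is nonzero. So $(n_\delta,n'_\delta)$ is a multiple of it, and $q_\delta$ is a multiple of $q$. ∎

*Proof of Theorem C(2).* Suppose that for each positive integer $m$ there is a Tits field $K_m$ with a non-tangent $m$-rich pair. We may take this pair to be $L_1=L_{0,0}$, $L_2=L_{1,0}$. Let $E$ be a nonprincipal ultraproduct of the $K_m$. It is a Tits field.

The blocks are the sets $L_{a,d}$ and $(L_{a,d})^{\omega g}$ with $g\in U$. Collinearity is thus defined by a single first-order formula, and $\mathcal R(E)$ is the ultraproduct of the $\mathcal R(K_m)$. A nonprincipal ultraproduct of sets whose sizes tend to infinity is uncountable. Hence there are uncountably many pairs $(L_3,L_4)$ for which $L_1,\dots,L_4$ are distinct blocks through $\infty$ in $\mathcal R(E)$ with uncountably many transversals.

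Choose such a pair whose coordinates are not all algebraic over $\mathbb F_3$. Let $k$ be the Tits subfield that these coordinates generate. It is generated as a field by the coordinates and their $\theta$-images, so Lemma 3(2) gives $\operatorname{trdeg}k\ge2$.

Only countably many elements of $E$ are algebraic over $k$. So there is a transversal $C$ such that the coordinates of the points $p_n=C\cap L_n$ are not all algebraic over $k$.

By Lemma 4, after a finite extension of $E$ there is $g\in B$ with $C^g=C_\varepsilon$. Write $p_n^g=P(z_n)$, and let $F$ be the Tits subfield generated by the $z_n$. The blocks $L_1^g,L_2^g$ are non-tangent and have coordinates in $F$. By sharp transitivity, $g\in B(F)$.

Consequently all the $p_n$ have coordinates in $F$. So $k\subseteq F$ and $F/k$ is not algebraic. In particular $\operatorname{trdeg}F>2$. But Lemma 3(3) provides a nonzero $\partial\in\mathcal D(F)$ vanishing on $k$, and Proposition 6 then gives $\operatorname{trdeg}F\le2$. This is a contradiction. ∎

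## 6. Embeddings that preserve tangency

In this section $K$ and $K'$ are arbitrary Tits fields. We write $\theta$ for both endomorphisms.

**Lemma 7.** *Two standard embeddings that agree on a block and on one further point have the same $\iota$ and the same $g$.*

*Proof.* We reduce to the case where the block is $L_{0,0}$ and the embeddings are $p\mapsto\iota_1(p)$ and $p\mapsto\iota_2(p)^g$. Then $g$ fixes $0$ and $\infty$, so $g=h_\lambda$, and $\iota_1(b)=\lambda^{1+\theta}\iota_2(b)$ for all $b$. Hence $\lambda^{1+\theta}=1$, so $\iota_1=\iota_2$ and $\lambda=\pm1$. The further point excludes $\lambda=-1$. ∎

**Proposition 8.** *An embedding $\varphi:\mathcal R(K)\to\mathcal R(K')$ that maps tangent pairs of blocks into tangent pairs is standard.*

*Proof.* We first show that $\varphi$ agrees with a standard embedding on any given sphere. Composing with elements of $G(K)$ and $G(K')$, we may assume that the sphere is $\Sigma(\infty,L_{0,0})$ and that $\varphi$ fixes $\infty$ and $0$. Then
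$$\varphi(0,b,c)=(0,\beta(b,c),\gamma(c)),$$
where $\gamma$ is injective and $\gamma(0)=\beta(0,0)=0$.

**Additivity.** The sphere $\Sigma(0,L_{0,0})$ is the $\omega$-image of $\Sigma(\infty,L_{0,0})$. Its points other than $\infty$ are therefore the zeros of $v$. For $k\ne0$, it contains $(0,b,k)$ exactly when $b=k^{\theta-1}$; this is also noted in [HSV, §10]. Translating by $(0,b,c)$ and applying $\varphi$, we obtain
$$\beta(b+k^{\theta-1},c+k)=\beta(b,c)+\big(\gamma(c+k)-\gamma(c)\big)^{\theta-1}\qquad(k\ne0).\tag{15}$$
Using (15) first with $k$ and then with $-k$ gives
$$\beta(b-k^{\theta-1},c)=\beta(b,c)-\big(\gamma(c+k)-\gamma(c)\big)^{\theta-1}.\tag{16}$$
The left side of (16) is unchanged under $k\mapsto-k$. So $\gamma(c+k)-\gamma(c)=\pm(\gamma(c-k)-\gamma(c))$, and injectivity forces the minus sign. Thus $\gamma(c+k)+\gamma(c-k)=2\gamma(c)$, and $\gamma$ is additive.

Now (16) gives $\beta(b+k^{\theta-1},c)=\beta(b,c)+\gamma(k)^{\theta-1}$. Comparison with (15) shows that $\beta$ does not depend on $c$. We therefore have
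$$\beta(k^{\theta-1})=\gamma(k)^{\theta-1},\qquad\beta(b+k^{\theta-1})=\beta(b)+\beta(k^{\theta-1}).\tag{17}$$
The elements $k^{\theta-1}$ include all nonzero squares, and these generate $(K,+)$. Hence $\beta$ is additive.

**Multiplicativity.** Composing with some $h_\lambda$, we may assume $\gamma(1)=1$, and so $\beta(1)=1$. The map $\omega$ acts on $L_{0,0}$ by $b\mapsto-1/b$. Applying the additivity result to $\omega\varphi\omega$ shows that the map $b\mapsto1/\beta(1/b)$, with $0\mapsto0$, is additive.

We now use the classical argument of von Staudt and Hua. For $b\ne0,1$, the identity
$$\frac1{b-1}-\frac1b=\frac1{b^2-b}$$
gives $\beta(b^2-b)=\beta(b)^2-\beta(b)$. So $\beta(b^2)=\beta(b)^2$ for all $b$, and by polarization $\beta$ is a field embedding.

By (17), $\gamma(kk')=\pm\gamma(k)\gamma(k')$. For fixed $k\ne0$, the two signs define two additive subgroups of elements $k'$ whose union is $K$. One of them must be $K$, and $k'=1$ shows that the sign is $+$. So $\gamma$ is a field embedding too.

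By (17), $\beta(k^\theta)\gamma(k)=\beta(k)\gamma(k)^\theta$ for all $k$. Replacing $k$ by $k+1$ and subtracting gives $\beta(k^\theta)+\gamma(k)=\beta(k)+\gamma(k)^\theta$. Therefore
$$\{\beta(k^\theta),\gamma(k)\}=\{\beta(k),\gamma(k)^\theta\}$$
as multisets. For $k\notin\mathbb F_3$ we have $\gamma(k)\ne\gamma(k)^\theta$. It follows that $\beta=\gamma$ and that this embedding commutes with $\theta$. So $\varphi$ agrees with a standard embedding on the sphere.

**Gluing.** By Lemma 7, the standard embedding attached to a sphere is unique. For distinct $p,p'\in L$, the spheres $\Sigma(p,L)$ and $\Sigma(p',L)$ share $L$ and a further point. Indeed, for $(p,p')=(\infty,0)$ the point $e=(0,1,1)$ lies in both. So the embedding attached to $\Sigma(p,L)$ depends only on $L$. Call it $\varphi_L$. Tangent blocks lie in a common sphere, so they have the same $\varphi_L$.

The blocks joining $e$ to $\infty$ and to $0$ are both tangent to $L_{0,0}$, so they have the same $\varphi_L$. They are not tangent to each other. To see this, apply $p\mapsto(pe^{-1})^\omega$, which sends $e$ to $\infty$ and $\infty$ to $0$. It sends $0$ to $(0,-1,-1)^\omega$, whose first coordinate is nonzero because $v(0,-1,-1)=-1$.

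Since $G$ is transitive on ordered non-tangent pairs of intersecting blocks, every such pair has a common tangent block. Hence any two intersecting blocks have the same $\varphi_L$. So all the $\varphi_L$ coincide, and $\varphi$ is standard. ∎

## 7. Proofs of Theorems A and B

Let $q_0=M+3$, with $M$ as in Theorem C(2). Suppose $|K|>q_0$, and let $\varphi:\mathcal R(K)\to\mathcal R(K')$ be an embedding. By Theorem C(1), every tangent pair of $\mathcal R(K)$ is $M$-rich.

An embedding maps distinct blocks into distinct blocks, and transversals into transversals. So it maps $M$-rich pairs into $M$-rich pairs, and these are tangent by Theorem C(2). Proposition 8 now proves Theorem A.

A standard embedding is surjective exactly when $\iota$ is surjective. This gives the isomorphism criterion in Theorem B. For $K=K'$, Theorem A and Lemma 7 show that every automorphism is uniquely the product of an element of $\operatorname{Aut}(K,\theta)$ and an element of $G(K)$. Since $\operatorname{Aut}(K,\theta)$ normalizes $G(K)$,
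$$\operatorname{Aut}\mathcal R(K)=G(K)\rtimes\operatorname{Aut}(K,\theta).$$
This proves Theorem B. ∎
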